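\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\bO}{\overline{\Omega}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gradient degenerate oblique problems]{Sharp regularity for gradient degenerate oblique problems and faceted Bernoulli free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear elliptic equations with an oblique boundary condition that is imposed only where the tangential gradient does not vanish. In every dimension we prove a $C^{1,\gamma}$ estimate with the optimal exponent: $\pi\gamma$ is the angle between the oblique direction and the boundary. The coefficients may vary, and no condition is placed on the facets of the solution. We then treat the singular anisotropic Bernoulli problem, of which this is the linearization, and show that flat free boundaries have the same optimal regularity. For the Bernoulli problem studied by Feldman and Huang, Lipschitz free boundaries are $C^{1,1/2}$.
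\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{e.P}
\begin{cases}
a_{ij}(x)\pt_{ij}u=f&\text{in }B_1^+,\\
|\gd'u|\,\big(b(x)\cdot\gd u-g\big)=0&\text{on }B_1',
\end{cases}
\end{equation}
where $B_1^+=B_1\cap\{x_1>0\}\subset\R^d$, $B_1'=B_1\cap\{x_1=0\}$, $\gd'=(\pt_2,\dots,\pt_d)$ and $d\ge2$. The oblique condition is switched off where $\gd'u=0$. A solution may therefore have \emph{facets}, regions of $B_1'$ on which it is constant. Neither their positions nor their heights are prescribed, and there is no comparison principle.

Feldman and Huang \cite{FH1} introduced the case
\begin{equation}\label{e.FH}
\Delta u=0\ \text{ in }B_1^+,\qquad \min\{\pt_1u,|\gd'u|\}=0\ \text{ on }B_1'.
\end{equation}
They proved that solutions are $C^{1,1/2}$ when $d=2$. For $d\ge3$ they obtained this if the facets have finitely many heights, with a constant that depends on the smallest gap between the heights \cite[Theorems 1.1 and 1.2]{FH1}. They derived \eqref{e.FH} by linearizing a Bernoulli problem of the form
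\begin{equation}\label{e.B}
\begin{cases}
\Delta u=0&\text{in }\Omega=\{u>0\},\\
|\gd u|=Q(n)&\text{at points of $\pt\Omega$ with inner normal }n\notin\Sigma.
\end{cases}
\end{equation}
Here $\Sigma\subset S^{d-1}$ is a finite set of \emph{pinned} directions, in which the slope is only confined to an interval. In \cite{FH1} one has $Q\equiv1$, $\Sigma=\{e_1\}$, and the interval is $[1,2]$.

We determine the optimal regularity for \eqref{e.P}, and for flat solutions of the nonlinear problem \eqref{e.B}, in all dimensions.

\subsection{Main results}
Fix $\alpha\in(0,\frac12)$ and $\Lambda\ge1$. We assume that $f$ and $g$ are bounded and continuous, that $a$ is symmetric, and that
\begin{equation}\label{e.H}
\Lambda^{-1}I\le a\le\Lambda I,\qquad b\cdot e_1=1,\qquad \|a\|_{C^\alpha}+\|b\|_{C^\alpha}\le\Lambda .
\end{equation}
For $x\in B_1'$ let
\[
\gamma(x)=\frac1\pi\arcsin\frac1{\sqrt{a_{11}\,(b\cdot a^{-1}b)}}\in\big(0,\tfrac12\big].
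\]
Thus $\pi\gamma(x)$ is the angle between $b$ and the boundary in the metric $a^{-1}$. If $a=I$ and $b=(1,\tau)$, then $\gamma=\frac12-\frac1\pi\arctan|\tau|$.

\begin{theorem}\label{t.main}
Assume \eqref{e.H} and $\|b\|_{C^{1/2+\alpha}}\le\Lambda$, and let $\gamma=\inf_{B_1'}\gamma(x)$. Every bounded viscosity solution of \eqref{e.P} satisfies
\[
\|u\|_{C^{1,\gamma}(\overline{B_{1/2}^+})}\le C(d,\alpha,\Lambda)\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|g\|_{C^{1/2+\alpha}}\big).
\]
For every choice of constant $a$ and $b$ the exponent $\gamma$ is optimal.
\end{theorem}

The case $a=I$, $b=e_1$, $f=g=0$ contains both theorems of \cite{FH1}. Neither the finiteness assumption nor the sign condition $\pt_1u\ge0$ is needed.

In \eqref{e.B} we take $Q\in C^2(S^{d-1})$ positive. In the pinned directions we require only a lower bound $|\gd u|\ge\lambda$, where $0<\lambda\le\min Q$; see Definition \ref{d.B}.

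\begin{theorem}\label{t.flat}
There are $\ep_0,C>0$, depending on $d,Q,\Sigma,\lambda$, with the following property. Let $u$ solve \eqref{e.B} in $B_1$, and suppose that for some $\ep\le\ep_0$
\[
Q(e_1)(x_1-\ep)_+\le u\le Q(e_1)(x_1+\ep)_+\quad\text{in }B_1 .
\]
Then $\Omega=\{x_1>\varphi(x')\}$ in $B_{1/2}$, with
\[
\|\varphi\|_{C^{1,\gamma}(B_{1/2}')}\le C\ep,\qquad \gamma=\frac12-\frac1\pi\arctan\frac{|\gd_{S^{d-1}}Q(e_1)|}{Q(e_1)},
\]
and $u\in C^{1,\gamma}(\bO\cap B_{1/2})$. If $e_1\in\Sigma$, this exponent is optimal for every $Q$.
\end{theorem}

The solution need not be a minimal supersolution, and its free boundary is not assumed to be a graph. For the Bernoulli problem of \cite{FH1} flatness can be replaced by a Lipschitz condition.

\begin{theorem}\label{t.lip}
Let $u$ solve \eqref{e.B} with $Q\equiv1$ and with $1\le|\gd u|\le\Lambda$ in the pinned directions. If $\Omega$ is locally a Lipschitz domain, then the free boundary is locally $C^{1,1/2}$.
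\end{theorem}

For example, this applies to the minimal supersolution outside a compact set that is star-shaped with respect to a ball. Its enlargements by dilation about points of the ball are again supersolutions, so $\Omega$ is star-shaped with respect to the same ball and is Lipschitz.

\begin{remark}
We do not decide whether the facet heights of a solution of \eqref{e.FH} are locally finite. For \eqref{e.P} they need not be, even with smooth data: take $u=\phi(x_2)+x_1\psi(x_2)$ with $\phi'\psi=0$, and $f=\Delta u$.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{H\"older continuity of the gradient}
We double the variables as in \cite{IL}, and keep the two points at the same distance from the boundary. The test functions then never have degenerate gradient. This leads to an alternative of the kind known for the $p$-Laplacian \cite{Ev}: either $|\gd'u|$ decreases in a smaller ball, or the problem is nondegenerate there.

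\subsubsection{Global solutions}
For an oblique condition we have no frequency formula, and without an obstacle we have no convexity. Instead we show that a tangential derivative of growth $|x|^\gamma$ cannot change sign. For $\tau=0$ this follows from the monotonicity formula of \cite{ACF}. We use a two-point maximum principle when $|\tau|\le\sqrt2$. For larger $|\tau|$ we use a variance inequality for the Cauchy distribution, which does not depend on $\tau$. Global solutions are therefore two-dimensional, and complex analysis classifies them.

\subsubsection{The endpoint exponent}
As in \cite{FRS}, a solution that grows at the critical rate is close to a two-dimensional profile at some scale. We propagate this to all smaller scales by linearizing at the profile, in the spirit of \cite{DR}. Near the edge of the profile the solution might have many further facets. A second use of the classification shows that they do not affect the linearization.

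\subsubsection{The Bernoulli problem}
We follow De Silva's improvement of flatness \cite{DS}. A barrier can be stopped at a point with pinned normal. If all its horizontal translates are stopped, the free boundary contains a flat disc. This is a quantitative form of the argument by which the contact set is shown to be open in \cite{FH1}.

\subsection{Motivations and literature}
Pinned directions and facets appear when the one-phase problem is homogenized \cite{CL,FS,Fe}. In \cite{FH1} it is shown that flat solutions whose free boundary is a graph are approximated to first order by solutions of \eqref{e.FH}; regularity of the free boundary is not derived there. When the position of the facet is prescribed by an obstacle, Chang-Lara and Savin \cite{CS} proved $C^{1,1/2}$ regularity. The version of \eqref{e.FH} without a sign condition arises in \cite{FH2} from an oscillating Neumann condition, and Theorem \ref{t.main} covers it. Gradient degenerate equations in the interior were studied by Imbert and Silvestre \cite{IS}, from whom we take the use of estimates that are uniform in a tilt.

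The exponent $\frac12-\frac1\pi\arctan|\tau|$ was found by Fern\'andez-Real and Ros-Oton \cite{FR} in the obstacle problem for $\sqrt{-\Delta}$ with drift. The endpoint estimate for that problem is due to Figalli, Ros-Oton and Serra \cite{FRS}. For local oblique and quasilinear thin obstacle problems see \cite{BC,QT}. All these problems have a given obstacle, and the classification of blow-ups in \cite{FR,FRS} rests on convexity.

\subsection{Outline}
Section \ref{s.prelim} collects definitions and classical estimates. Section \ref{s.model} gives a $C^{1,\alpha}$ estimate for constant coefficients, and Section \ref{s.class} classifies global solutions. Section \ref{s.var} treats variable coefficients. Theorem \ref{t.main} is proved in Section \ref{s.opt}, and Theorems \ref{t.flat} and \ref{t.lip} in Section \ref{s.bern}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
We write $x=(x_1,x')$ and identify $\R^{d-1}$ with $\{x_1=0\}$, whose elements we call tangential. We put $\Pi_r=[0,r]\times\overline{B_r'}$. Constants are universal if they depend only on $d,\alpha,\Lambda$, or in Section \ref{s.bern} on $d,Q,\Sigma,\lambda$. In compactness arguments we pass to subsequences without comment.

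\subsection{Viscosity solutions}
\begin{definition}
Let $q\in\R^{d-1}\cup\{\infty\}$. A function $u\in C(B_1^+\cup B_1')$ \emph{solves \eqref{e.P} with tilt $q$} if it is a viscosity solution of the interior equation and the following holds. Whenever a smooth $\phi$ touches $u$ from above (below) at $x\in B_1'$ and $\gd'\phi(x)\ne q$, we have $b\cdot\gd\phi\ge g$ (respectively $\le g$) at $x$.
\end{definition}

If no tilt is mentioned then $q=0$. The case $q=\infty$ is the usual oblique problem. Subtracting an affine function $\ell$ changes $q$ to $q-\gd'\ell$ and $g$ to $g-b\cdot\gd\ell$. Since $\gd'\phi\ne q$ is an open condition, the definition is stable under locally uniform convergence of solutions and data and convergence of the tilts. Solutions of \eqref{e.FH} in the sense of \cite{FH1} are solutions in this sense.

The \emph{model problem} is the case $a=I$, $f=g=0$ and $b=(1,\tau)$ constant. At a given boundary point we can arrange $a=I$ by a linear change of variables that preserves the half-space. This does not change $\gamma(x)$.

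For $u\in C^1$ the boundary condition is equivalent to the pointwise one. Then $B_1'$ is the disjoint union of
\begin{equation}\label{e.sets}
\mathcal C_u=\{b\cdot\gd u\ne g\},\qquad \mathcal N_u=\{\gd'u\ne0\},\qquad Z_u=\{\gd u=ge_1\}.
\end{equation}
The first two sets are open, and $u$ is locally constant on $\mathcal C_u$.

\begin{example}\label{x.profile}
For a tangential unit vector $\nu$ and $t\in\R$ put
\[
\gamma_\nu=\frac12+\frac1\pi\arctan(\tau\cdot\nu),\qquad U_{\nu,t}(x)=\im\,(x\cdot\nu-t+ix_1)^{1+\gamma_\nu},\qquad U_\nu=U_{\nu,0}.
\]
On the boundary, $U_{\nu,t}=0$ where $x\cdot\nu\ge t$. Where $x\cdot\nu<t$ we have $b\cdot\gd U_{\nu,t}=0$, because $\cot\pi\gamma_\nu=-\tau\cdot\nu$. So $U_{\nu,t}$ solves the model problem. We call $\{x_1=0,\ x\cdot\nu=t\}$ its \emph{edge}. We have $\gamma_\nu\ge\gamma$, with equality exactly when $\tau=-|\tau|\nu$. This proves the optimality in Theorem \ref{t.main}.
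\end{example}

\begin{definition}\label{d.B}
Let $G(p)=|p|/Q(p/|p|)$. A continuous $u\ge0$ that is harmonic in $\Omega=\{u>0\}$ \emph{solves \eqref{e.B}} if the following hold for every free boundary point $x$ and every smooth $\phi$ with $\phi(x)=0$ and $p=\gd\phi(x)\neq0$.
\begin{enumerate}
\item[(i)] If $\phi\le u$ near $x$ and $p/|p|\notin\Sigma$, then $G(p)\le1$.
\item[(ii)] If $\phi\ge u$ in $\bO$ near $x$, then $|p|\ge\lambda$. If also $p/|p|\notin\Sigma$, then $G(p)\ge1$.
\end{enumerate}
In Theorem \ref{t.lip} we have $\lambda=1$, and in addition $|p|\le\Lambda$ whenever $\phi\le u$ near $x$.
\end{definition}

\subsection{Classical estimates and a barrier}
We use the following standard estimates, which are obtained by perturbation from constant coefficients; see \cite{CC,LZ,Li}.

\begin{proposition}\label{p.classical}
Assume \eqref{e.H} and let $0<\sigma<1$. Let $u\in C(B_1^+\cup B_1')$ solve $a_{ij}\pt_{ij}u=f$, with $|u|,|f|\le1$.
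\begin{enumerate}
\item[(a)] If $\|u\|_{C^{1,\sigma}(B_1')}\le1$, then $\|u\|_{C^{1,\sigma}(B_{1/2}^+)}\le C$.
\item[(b)] The same holds if $b\cdot\gd u=g$ on $B_1'$, with $\|b\|_{C^\sigma}\le\Lambda$ and $\|g\|_{C^\sigma}\le1$.
\item[(c)] If $b\cdot\gd u=g$ on $B_1'$, with $b$ constant and $|g(x)|\le|x|^\sigma$, then $|u-\ell|\le C|x|^{1+\sigma}$ for an affine $\ell$.
\end{enumerate}
Here $C=C(d,\alpha,\Lambda,\sigma)$. For constant coefficients and zero data, solutions of the Dirichlet and oblique problems are smooth up to $B_1'$.
\end{proposition}

Fix a large universal $M$, and set
\[
h=\frac1{8M},\qquad D=\{|x_1|\le h,\ |x'|\le1\},\qquad \beta(x)=\frac12-|x'|^2+M(x_1+x_1^2).
\]
In $D$ we have $a_{ij}\pt_{ij}\beta\ge1$, $b\cdot\gd\beta\ge1$ and $\beta\le\frac34$. Also $\beta<0$ on the side $|x'|=1$, and $\beta\ge\frac14$ where $x_1\ge0$ and $|x'|\le\frac12$. The tangential gradient of $\beta$ vanishes only for $x'=0$. We write $\beta_z=\beta(\cdot-z)$.

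\section{Lipschitz and \texorpdfstring{$C^{1,\alpha}$}{C1a} regularity for the model problem}\label{s.model}

Replace $u$ by $u(x_1,x'+\tau x_1)$. In these \emph{sheared coordinates} the model problem reads
\begin{equation}\label{e.shear}
Lu:=(\pt_1-\tau\cdot\gd')^2u+\Delta'u=0,\qquad \pt_1u=0\ \text{ on }\{x_1=0,\ \gd'u\ne q\}.
\end{equation}
The matrix $A$ of $L$ has eigenvalues $\mu,\mu^{-1},1,\dots,1$, where $\mu+\mu^{-1}=2+|\tau|^2$. In this section $\beta$ is the barrier for the pair $(A,e_1)$.

Given a unit vector $n$, we can write $A=\sum_k\xi_k\otimes\xi_k$ with $\xi_1$ parallel to $n$ and $|\xi_1|^2=1/(n\cdot A^{-1}n)$. For functions of $(x,y)$, let $\mathcal L_n$ be the sum of the second derivatives in the directions
\[
(\xi_1,-\xi_1),\ (\xi_2,\xi_2),\ \dots,\ (\xi_d,\xi_d).
\]
Then $\mathcal L_n(\phi(x)+\psi(y))=L\phi(x)+L\psi(y)$, and $\mathcal L_n\Phi\le0$ at an interior maximum of $\Phi$.

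\begin{lemma}\label{l.lip}
Let $u$ solve \eqref{e.shear} in $\Pi_1$, with any tilt. Then
\[
\sup_{\Pi_{1/2}}|\gd'u|\le C\sup\{u(x)-u(y):x,y\in\Pi_1,\ x_1=y_1\}.
\]
\end{lemma}

\begin{proof}
We may assume that the last supremum is $1$. Fix $z\in\Pi_{1/2}$ with $z_1>0$, and put $\psi=8|x-z|^2$ and $\chi(s)=s-s^2/8$. Let $N_0\ge96$ be large, and choose $N\in\{N_0,10N_0\}$ with $|q|\notin[N/4,2N]$. It suffices to show that
\[
\Phi(x,y)=u(x)-u(y)-N\chi(|x'-y'|)-\psi(x)-\psi(y)
\]
is nonpositive when $x_1=y_1$, since then $|\gd'u(z)|\le N$.

Otherwise the maximum of $\Phi-K(x_1-y_1)^2$ over $\Pi_1\times\Pi_1$ stays above a positive number as $K\to\infty$. At a maximum point $x_1-y_1\to0$. So for large $K$ we have $x'\ne y'$ and $\psi(x),\psi(y)<2$. In particular neither point is on the top or the side of $\Pi_1$.

Suppose $x_1=0$. Freezing $y$ gives a function that touches $u$ from above at $x$. Its tangential gradient has length in $[N/2-24,N+24]$, so it differs from $q$. Its normal derivative is $\pt_1\psi(x)-2Ky_1<0$, a contradiction. In the same way $y_1>0$. With $n$ parallel to $x'-y'$ we now get
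\[
0\ge\mathcal L_n\big(\Phi-K(x_1-y_1)^2\big)=N|\xi_1|^2-32\operatorname{tr}A,
\]
which is false for large $N_0$.
\end{proof}

The next lemma compares $\pt_eu$ with a barrier, although $\pt_eu$ is not yet known to be continuous up to the boundary.

\begin{lemma}\label{l.comp}
Let $u$ solve \eqref{e.shear} in $\Pi_2$ with $q=0$ and $|\gd'u|\le1$. Let $e$ be a tangential unit vector and $0<\delta\le1$. If $\pt_eu\le1-\delta$ on $\{h\}\times B_1'$, then $\pt_eu\le1-\delta\beta$ in $D\cap\{x_1>0\}$.
\end{lemma}

\begin{proof}
Put $\phi=1-\delta\beta$. In $D$ we have $\phi>0$, $L\phi<0$ and $\pt_1\phi<0$. Let $P$ be the projection onto $e^\perp$. For $x,y\in D\cap\{x_1\ge0\}$ with $(x-y)\cdot e\ge0$ set
\[
\Psi(x,y)=\int_{y\cdot e}^{x\cdot e}\phi\big(P\tfrac{x+y}2+se\big)\,ds,\qquad \Phi=u(x)-u(y)-\Psi(x,y).
\]
If the lemma fails, $\Phi$ has a positive maximum on $\{P(x-y)=0\}$. At any maximizing pair $x\neq y$. The pair is not on the top of $D$, where $\pt_eu\le\phi$. Neither point is on the side of $D$: there $\phi>1$, so moving that point towards the other would increase $\Phi$.

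As $K\to\infty$, maximum points $(x,y)$ of $\Phi-K|P(x-y)|^2$ approach such pairs. For large $K$ they therefore satisfy $(x-y)\cdot e>0$ and avoid the top and the side. Moreover
\[
e\cdot\gd_x\Psi>0,\qquad e\cdot\gd_y\Psi<0,\qquad \pt_{x_1}\Psi=\pt_{y_1}\Psi=\tfrac12\textstyle\int\pt_1\phi<0 .
\]
If $x_1=0$, we obtain a test function from above with nonzero tangential gradient and normal derivative $\pt_{x_1}\Psi-2Ky_1<0$. If $y_1=0$, we obtain one from below with nonzero tangential gradient and normal derivative $-\pt_{y_1}\Psi+2Kx_1>0$. Both are impossible. Hence $\xi\mapsto\Phi(x+\xi,y+\xi)$ has an interior maximum at $0$. But $L$ applied to this function equals $-\int L\phi>0$.
\end{proof}

\begin{proposition}\label{p.model}
There are universal $\alpha_0>0$ and $C$ such that every solution of the model problem, with any tilt, satisfies $\|u\|_{C^{1,\alpha_0}(B_{1/2}^+)}\le C\|u\|_{L^\infty(B_1^+)}$.
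\end{proposition}

\begin{proof}
We use sheared coordinates. Suppose first that $q=0$ and $|\gd'u|\le1$ in $\Pi_2$. We claim that for a universal $c>0$ either
\begin{enumerate}
\item[(a)] $|\gd'u|\le1-c$ in $\Pi_h$, or
\item[(b)] $|\gd'u-e|\le\frac12$ in $\Pi_{1/2}$ for some unit vector $e$.
\end{enumerate}
Each function $1-\pt_eu$ is a nonnegative solution of $Lv=0$. If $|\gd'u(he_1)|\le1-\ep$, then Harnack's inequality and Lemma \ref{l.comp} give (a) with $c=c(\ep)$.

Otherwise let $e$ be the direction of $\gd'u(he_1)$. Harnack's inequality gives
\[
|\gd'u-e|^2\le2(1-\pt_eu)\le C_\rho\ep\quad\text{in }\Pi_1\cap\{x_1\ge\rho\}.
\]
Interior estimates for $\gd'u$ and the equation give $|D^2u|\le C/x_1$ in $\Pi_1$. Hence $|\gd u-\gd u(he_1)|\le C(1+|\log x_1|)$ there. It follows that the oscillation of $u-e\cdot x$ on each horizontal slice of $\Pi_1$ is at most $C_\rho\sqrt\ep+C\rho|\log\rho|$. Choose $\rho$ and then $\ep$ small. Lemma \ref{l.lip}, applied to $u-e\cdot x$, gives (b).

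In case (b) every test function at the boundary has nonzero tangential gradient. So $u$ solves the usual Neumann problem, and $|D\gd'u|\le C$ in $\Pi_{1/4}$. Rescale and iterate the claim until (b) first occurs, if it ever does. This gives $\osc_{\Pi_r}\gd'u\le Cr^{\alpha_0}$. By Lemma \ref{l.lip} the argument applies around every boundary point. Thus the trace of $u$ is $C^{1,\alpha_0}$, and Proposition \ref{p.classical}(a) gives the estimate.

Now let $q$ be arbitrary and $|u|\le1$. By Lemma \ref{l.lip}, $|\gd'u|\le C_1$ in a smaller ball. If $|q|>C_1$, then $u$ solves the usual Neumann problem there. Otherwise apply the previous case to $u-q\cdot x'$.
\end{proof}

\section{Classification of global solutions}\label{s.class}

In this section $b=(1,\tau)$ is constant and $\gamma=\frac12-\frac1\pi\arctan|\tau|$.

\begin{theorem}\label{t.class}
Let $u$ solve the model problem in $\{x_1\ge0\}$, with $|u|\le C(1+|x|)^{1+\gamma}$. Then $u$ is affine, or $u=c+kU_{\nu,t}$ with $c,k,t\in\R$ and $\gamma_\nu=\gamma$.
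\end{theorem}

The reduction to two dimensions comes from the following lemma.

\begin{lemma}\label{l.sign}
Let $v$ be continuous in $\{x_1\ge0\}$ and harmonic inside, with $|v|\le C(1+|x|)^\gamma$. Suppose that near each boundary point where $v\ne0$, the function $v$ is $C^1$ and satisfies the boundary condition $b\cdot\gd v=0$. Then $v$ does not change sign.
\end{lemma}

\begin{proof}
\emph{Case 1: $|\tau|\le\sqrt2$.} We have $\gamma<\kappa_0:=(1+|\tau|^2/2)^{-2}$. Indeed, for $|\tau|$ in $[0,\frac12]$, $[\frac12,1]$ and $(1,\sqrt2]$ respectively,
\[
\gamma\le\tfrac12<\tfrac{64}{81}\le\kappa_0,\qquad \gamma\le\tfrac38<\tfrac49\le\kappa_0,\qquad \gamma<\tfrac14\le\kappa_0.
\]
Fix $\kappa\in(\gamma,\kappa_0)$ and pass to sheared coordinates. By the Kantorovich inequality, $(n\cdot An)(n\cdot A^{-1}n)\le1/\kappa_0$ for all unit vectors $n$. For large $R$ put
\[
\eta(x)=\big(1+|x/R-e_1|^2\big)^{-1/2},\qquad \Phi(x,y)=\frac{\eta(x)v_+(x)\,\eta(y)v_-(y)}{(1+|x-y|)^{2\kappa}} .
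\]
The function $\eta|v|$ is bounded by $CR^\gamma$ and vanishes at infinity. Suppose that $v$ changes sign. Then $\Phi$ has a maximum, bounded below by a positive number independent of $R$. At a maximum point $v(x)>0>v(y)$, so $x\ne y$. Write $s=1+|x-y|$ and $n=(x-y)/|x-y|$.

If $x_1=0$, then $\pt_1v(x)=0$, and $\pt_{x_1}\log\Phi=\pt_1\log\eta(x)-2\kappa n_1/s>0$. This is impossible. Likewise $y_1>0$. The first order conditions give
\[
\gd\log|v|(x)=2\kappa n/s+O(R^{-1}),\qquad \gd\log|v|(y)=-2\kappa n/s+O(R^{-1}).
\]
Since $L\log|v|=-A\gd\log|v|\cdot\gd\log|v|$, we obtain
\[
0\ge\mathcal L_n\log\Phi\ge\frac{8\kappa}{s^2}\Big(\frac1{n\cdot A^{-1}n}-\kappa\,n\cdot An\Big)-\frac C{sR}-\frac C{R^2}.
\]
The bracket has a positive lower bound, so $s\ge cR$. Therefore $\max\Phi\le CR^{2\gamma-2\kappa}\to0$, a contradiction.

\emph{Case 2: $|\tau|>\sqrt2$.} Now $\gamma<\frac15$, since $\arctan\sqrt2>\frac{3\pi}{10}$. We keep the original coordinates. Let $\varphi=v_+(0,\cdot)$, and let $F\ge0$ be its Poisson extension. As $v$ grows sublinearly, it is the Poisson integral of its trace, and so $v\le F$. We claim that
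\begin{equation}\label{e.sub}
v(x)\le F(x+tb)\qquad\text{for }x_1\ge0,\ t\ge0 .
\end{equation}
The harmonic function $\psi=\sum_{j\ge2}\re\sqrt{1+x_1+ix_j}$ has bounded gradient, and $\psi\ge c|x|^{1/2}$. Take $K>\sup|b\cdot\gd\psi|$. If \eqref{e.sub} fails, then for small $\ep>0$
\[
\Theta(x,t)=v(x)-F(x+tb)-\ep\psi(x)-\ep Kt
\]
has a positive maximum, at a point with $t>0$ and $v(x)>0$. Since $\Theta$ is harmonic in $x$, we may take $x_1=0$. The derivative of $\Theta$ in the direction $(b,-1)$ is then $\ep(K-b\cdot\gd\psi)>0$. This contradiction proves \eqref{e.sub}.

Let $\mu_t$ be the probability measure on $\R^{d-1}$ whose density is the Poisson kernel at height $t$, translated by $t\tau$. Then $\mu_t*\mu_t=\mu_{2t}$. Fix $t$. By \eqref{e.sub},
\[
0\le\varphi(x')\le k(x'):=\int\varphi(x'+y')\,d\mu_t(y').
\]
Let $H_+(t)=\int\varphi^2d\mu_t$ and $m=\int\varphi\,d\mu_{2t}$. Because $2\gamma<1$, we have $H_+(t)\le Ct^{2\gamma}$ for $t\ge1$. We use the simplest case of the correlation inequality of \cite{DKS}:
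\[
0\le\iint\big(\varphi(x'+y')-k(x')-k(y')+m\big)^2d\mu_t\,d\mu_t=H_+(2t)+m^2-2\int k^2d\mu_t .
\]
By Cauchy--Schwarz, $m^2\le p_+H_+(2t)$ with $p_+=\mu_{2t}\{\varphi>0\}$. Thus
\[
H_+(t)\le\tfrac12(1+p_+)H_+(2t).
\]
The same holds for the quantities $H_-,p_-$ formed from $v_-$, and $p_++p_-\le1$. Hence $(H_+H_-)(t)\le\frac9{16}(H_+H_-)(2t)$. Since $2^{4/5}<\frac{16}9$,
\[
(H_+H_-)(1)\le C\big(\tfrac9{16}2^{4\gamma}\big)^j\to0\qquad\text{as }j\to\infty.
\]
So the trace of $v$ has one sign, and so does $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.class}]
By Proposition \ref{p.model}, $u\in C^1$ and $|\gd u|\le C(1+|x|)^\gamma$. Near $\mathcal N_u$ the function $u$ is smooth. So Lemma \ref{l.sign} applies to $\pt_eu$ for every tangential $e$. Two nonzero vectors with different directions are strictly separated by a hyperplane through the origin. Hence $\gd'u=v\nu$ for a fixed unit vector $\nu$ and a function $v\ge0$. If $v\equiv0$ then $u$ is affine, so assume $v>0$ in the open half-space. Replacing $(u,\nu)$ by $(-u,-\nu)$ if necessary, we have $\gamma_\nu\le\frac12$.

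Now $u$ is a function of $\zeta=x\cdot\nu+ix_1$. The function $F=\pt_1u+i\pt_\nu u$ is holomorphic, with $\im F>0$. At each point of the real axis, either $F$ is real or $\arg F=\pi\gamma_\nu$.

Suppose $\tau\ne0$. Define $W=\im\,(e^{-i\pi\gamma_\nu}F)^{1/(1-\gamma_\nu)}$ where $\arg F>\pi\gamma_\nu$, and $W=0$ elsewhere. This function is nonnegative and subharmonic, and it vanishes on the real axis. It grows sublinearly, because $\gamma<\frac12\le1-\gamma_\nu$. By the Phragm\'en--Lindel\"of principle $W\equiv0$. Hence $F^{1/\gamma_\nu}$ has nonnegative imaginary part and is real on the real axis. If $\tau=0$, then $F^{1/\gamma_\nu}=F^2$ is directly seen to be real on the real axis; this is Lewy's observation, used in \cite{FH1}.

In both cases $F^{1/\gamma_\nu}$ extends by reflection to an entire function of growth $|\zeta|^{\gamma/\gamma_\nu}$. If it is constant, $u$ is affine. If not, then $\gamma_\nu=\gamma$ and $F^{1/\gamma}=k(\zeta-t)$ with $k,t$ real. For $\tau\ne0$ we have $k>0$. For $\tau=0$ we arrange $k>0$ by the replacement above. Then $F=k^\gamma(\zeta-t)^\gamma$, and integration gives the result.
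\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1a} regularity with variable coefficients}\label{s.var}

\begin{lemma}\label{l.osc}
There are universal $\mu,c,\eta>0$ with the following property. Let $u$ solve \eqref{e.P} in $B_3^+$, with tilt $q=0$ or $|q|>2$. If $0\le u\le1$ and $|f|,|g|\le\eta$, then $\osc_{B_\mu^+}u\le1-c$.
\end{lemma}

\begin{proof}
Replacing $u$ by $1-u$ if necessary, we have $u(he_1)\ge\frac12$. For small $\eta$, the Krylov--Safonov inequality gives $u\ge\delta$ on $\{h\}\times B_2'$, with a universal $\delta\le\frac12$. We also take $\eta<\delta$.

Suppose $u(z)\ge\frac12$ for some $z\in B_{1/4}'$. A negative minimum of $u-\delta\beta_z$ over $(z+D)\cap\{x_1\ge0\}$ cannot lie on the top, on the side, in the interior, or at $z$. At the other points of $\{x_1=0\}$ we have $\gd'(\delta\beta_z)\ne q$, so the boundary condition excludes them too. Hence $u\ge\delta/4$ in $B_h^+$.

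If there is no such $z$, then $u<\frac12$ on $B_{1/4}'$. The usual barrier for the Dirichlet problem gives $u\le\frac34$ in $B_\mu^+$.
\end{proof}

Let $\alpha_1=\min\{\alpha,\alpha_0/2\}$.

\begin{lemma}[Improvement of flatness]\label{l.iof}
There are universal $\theta,\rho_0,\eta_0,C$ with the following property. Let $u$ solve \eqref{e.P} with any tilt, and suppose
\[
|u|\le1,\qquad |a-I|+|b-b(0)|+|f|+|g|\le\eta_0 .
\]
Then either $u$ is affine on $B_{\rho_0}'$, or there is an affine $\ell$ with $b(0)\cdot\gd\ell=0$, $|\gd\ell|\le C$ and $|u-\ell|\le\theta^{1+\alpha_1}$ in $B_\theta^+$.
\end{lemma}

\begin{proof}
Take counterexamples $u_k$ for $\eta_0=\rho_0=1/k$, with tilts $q_k\to q$ and with $b_k(0)\to b$. If $q$ is finite, we can make $q_k=0$ by subtracting bounded linear functions $\ell_k$ with $b_k(0)\cdot\gd\ell_k=0$. In either case Lemma \ref{l.osc} can be iterated any fixed number of times once $k$ is large. Together with interior estimates, this shows that $u_k$ converges locally uniformly in $B_1^+\cup B_1'$. The limit $u$ solves the model problem with tilt $q$, and $|u|\le1$.

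By Proposition \ref{p.model}, $u$ is within $\frac12\theta^{1+\alpha_1}$ of its tangent plane at $0$ in $B_\theta^+$, for a universal $\theta$. If $b\cdot\gd u(0)=0$, we correct the normal slope of this plane by $o(1)$ and obtain the second alternative for large $k$.

Suppose $b\cdot\gd u(0)\ne0$. Then $q$ is finite, and we normalize $q_k=q=0$ as above. After subtracting a constant and perhaps changing sign, we have $u=0$ on $B_{4\rho}'$ and $u\ge mx_1$ in $B_{4\rho}^+$, for some small $m,\rho>0$. For $z\in B_\rho'$ let $\phi_z=\delta\beta((\cdot-z)/\rho)$, with $\delta=m\rho/(4M)$. In $(z+\rho D)\cap\{x_1\ge0\}$,
\begin{equation}\label{e.strict}
(u-\phi_z)(x)-(u-\phi_z)(z)\ge\tfrac m2x_1+\delta\rho^{-2}|x'-z|^2 .
\end{equation}
So for large $k$, uniformly in $z$, the minimum of $u_k-\phi_z$ over this set is not on the top or the side. As in Lemma \ref{l.osc}, it can only be at $z$. Therefore $u_k(y)\ge u_k(z)-\delta\rho^{-2}|y-z|^2$ for all $y,z\in B_{\rho/2}'$. Exchanging $y$ and $z$ shows that $u_k$ is constant on $B'_{\rho/2}$. This is the first alternative.
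\end{proof}

\begin{proposition}\label{p.c1a}
Under \eqref{e.H}, every solution of \eqref{e.P} satisfies
\[
\|u\|_{C^{1,\alpha_1}(B_{1/2}^+)}\le C\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|g\|_{C^\alpha}\big).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{p.classical}(a), a pointwise $C^{1,\alpha_1}$ estimate at each boundary point suffices. Take this point to be $0$. Change variables, subtract $g(0)x_1$ and rescale. We may then assume that $a(0)=I$, $g(0)=0$ and $|u|\le1$, and that $\|f\|_\infty$ and the $C^\alpha$ seminorms of $a,b,g$ are small.

Starting with $\ell_0=0$, apply Lemma \ref{l.iof} to $u_j=\theta^{-j(1+\alpha_1)}(u-\ell_j)(\theta^j\cdot)$. As long as the second alternative holds, it produces $\ell_{j+1}$ with $b(0)\cdot\gd\ell_{j+1}=0$ and $|\gd\ell_{j+1}-\gd\ell_j|\le C\theta^{j\alpha_1}$. The boundary datum of $u_j$ is
\[
\theta^{-j\alpha_1}\big(g-(b-b(0))\cdot\gd\ell_j\big)(\theta^j\cdot),
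\]
which stays small, so the hypotheses persist. If the first alternative occurs, Proposition \ref{p.classical}(a) applies to $u_j$ in $B_{\rho_0}^+$ and controls all smaller scales.
\end{proof}

\section{Optimal regularity}\label{s.opt}

\subsection{The linearized problem}
Let $b=(1,\tau)$ with $\tau=-|\tau|\nu$, so that $\gamma_\nu=\gamma$. Write $s=x\cdot\nu$ and $\zeta=s+ix_1=re^{i\omega}$, and let $x''\in\R^{d-2}$ be the variable along the edge. Consider
\begin{equation}\label{e.lin}
\begin{cases}
\Delta w=0&\text{in }\{x_1>0\},\\
w=0&\text{on }\{x_1=0,\ s>0\},\\
b\cdot\gd w=0&\text{on }\{x_1=0,\ s<0\}.
\end{cases}
\end{equation}
Solutions are smooth away from the edge. No continuity is assumed on the edge.

\begin{lemma}\label{l.lin}
Let $w$ solve \eqref{e.lin} in $B_1^+$ with $|w|\le1$. Then $w$ tends to zero on the edge. There are universally bounded $k_0,k_1\in\R$ and $k''\in\R^{d-2}$ such that
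\begin{equation}\label{e.exp}
\big|w-(k_0+k''\cdot x'')\im\zeta^\gamma-k_1\im\zeta^{1+\gamma}\big|\le C|x|^2 .
\end{equation}
In particular, by scaling, a bounded solution in the whole half-space is zero.
\end{lemma}

\begin{proof}
Let $W_\sigma=r^\sigma\sin\frac{1+\omega}4>0$. Then $\Delta W_\sigma=(\sigma^2-\frac1{16})r^{-2}W_\sigma$. For small $|\sigma|$ we also have $b\cdot\gd W_\sigma<0$ on $\{\omega=\pi\}$, since $\frac{1+\pi}4<\frac\pi2$. Fix a small $\sigma>0$. Compare $\pm w$ with
\[
C_1W_\sigma+C_2|x''-y''|^2+\delta W_{-\sigma},\qquad C_1\gg C_2\gg1,
\]
and let $\delta\to0$. This gives $|w|\le Cr^\sigma$ locally. With the estimates away from the edge, we obtain a local $C^\sigma$ bound for $w$. The problem is invariant under translations in $x''$. By iterated difference quotients \cite[Lemma 5.6]{CC}, all $x''$-derivatives of $w$ are bounded solutions in $B_{3/4}^+$.

Fix $x''$ with $|x''|\le\frac14$, and put $\Psi=\zeta^{1-\gamma}(\pt_1w+i\pt_sw)$ for $r\le\frac14$. By the boundary conditions, $\Psi$ is real on both real half-axes. Extend it by $\Psi(\bar\zeta)=\overline{\Psi(\zeta)}$. Since $\pt_{11}w+\pt_{ss}w=-\Delta''w$ is bounded, $|\pt_{\bar\zeta}\Psi|\le Cr^{1-\gamma}$. This holds in distributions across the origin, because $|\Psi|\le Cr^{-\gamma}=o(r^{-1})$.

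In the Cauchy--Pompeiu formula use the identity
\[
\frac1{\zeta-\xi}=-\frac1\xi-\frac\zeta{\xi^2}+\frac{\zeta^2}{\xi^2(\zeta-\xi)} .
\]
It yields $\Psi=c_0+c_1\zeta+O(r^{2-\gamma})$, with $c_0,c_1$ bounded and real. Hence $\pt_1w+i\pt_sw=c_0\zeta^{\gamma-1}+c_1\zeta^\gamma+O(r)$. Integrating along circular arcs from $\omega=0$ gives
\[
w=\frac{c_0(x'')}\gamma\im\zeta^\gamma+\frac{c_1(x'')}{1+\gamma}\im\zeta^{1+\gamma}+O(r^2).
\]
The coefficients depend linearly on $w$. Applying their bound to first and second difference quotients of $w$ in $x''$ shows that $c_0,c_1$ are bounded in $C^{1,1}$. Expanding them at $x''=0$ gives \eqref{e.exp}.
\end{proof}

\subsection{Improvement near a profile}
For a universally bounded constant vector $\tau$, let $\mathcal S(\tau,\eta)$ be the set of solutions of \eqref{e.P} with
\[
\|a-I\|_{C^\alpha}+\|b-(1,\tau)\|_{C^\alpha}+\|f\|_{L^\infty}+\|g\|_{C^\alpha}\le\eta .
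\]
We call $\eta$ the error. The quantities $\gamma$, $\gamma_\nu$ and $U_{\nu,t}$ refer to $\tau$.

\begin{lemma}\label{l.profile}
There are universal $\theta\le2^{-8}$, $\ep_0$ and $C$ with the following property. Let $0<\ep\le\ep_0$, let $u\in\mathcal S(\tau,\ep_0\ep)$, and suppose
\[
\gd u(0)=0,\qquad \gamma_\nu\le\gamma+\ep_0,\qquad |t|\le1,\qquad \osc_{B_1^+}(u-U_{\nu,t})\le\ep .
\]
Then there are $k,\nu',t'$ with $|k-1|+|\nu'-\nu|\le C\ep$ and $|t'|\le\theta$ such that
\[
\osc_{B_\theta^+}(u-kU_{\nu',t'})\le\theta^{7/4}\ep .
\]
\end{lemma}

\begin{proof}
Take counterexamples $u_j,\tau_j,\nu_j,t_j,\ep_j$ for $\ep_0=1/j$, with $\tau_j\to\tau$ and $\nu_j\to\nu$. Then $\tau=-|\tau|\nu$. Write $U_j=U_{\nu_j,t_j}$, $\gamma_j=\gamma_{\nu_j}$ and $d_j=\ep_j^{1/(1+\gamma_j)}$. By Proposition \ref{p.c1a}, $\gd(u_j-U_j)\to0$ locally uniformly. Since $\gd u_j(0)=0$, it follows that $t_j\to0$.

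We will rescale about boundary points $y$, setting
\begin{equation}\label{e.resc}
\tilde u_j=\rho^{-1-\gamma_j}u_j(y+\rho\,\cdot),\qquad \tilde\ep_j=\rho^{-1-\gamma_j}\ep_j,\qquad d_j\le\rho\le1 .
\end{equation}
The difference between $\tilde u_j$ and the rescaled profile has oscillation at most $\tilde\ep_j\le1$. The error of $\tilde u_j$ is at most $\tilde\ep_j/j$.

\emph{Step 1: the main facet.} Let $E_j=\{y\in B_{3/4}':y\cdot\nu_j-t_j\ge Kd_j\}$. For $y\in E_j$ use \eqref{e.resc} with $\rho=y\cdot\nu_j-t_j$, so that $\tilde\ep_j\le1/K$. Fix $K$ large. By Proposition \ref{p.c1a} and interpolation, $\gd\tilde u_j(0)$ is then close to $(1+\gamma_j)e_1$ for large $j$. Hence $E_j\subset\mathcal C_{u_j}$. As $E_j$ is convex, $u_j$ is constant on it. After subtracting this constant,
\[
w_j=(u_j-U_j)/\ep_j\quad\text{satisfies}\quad |w_j|\le1,\qquad w_j=0\text{ on }E_j .
\]

\emph{Step 2: convergence away from the edge.} Each compact subset of $B_{3/4}'\cap\{s<0\}$ lies in $\mathcal N_{u_j}$ for large $j$, by the $C^1$ convergence. Each compact subset of $B'_{3/4}\cap\{s>0\}$ lies in $E_j$. Away from the edge the $U_j$ are uniformly smooth. So there $w_j$ solves an oblique or a Dirichlet problem with data of size $O(1/j)$. By Proposition \ref{p.classical}, $w_j$ converges in $C^1_{\rm loc}$ away from the edge to a solution $w$ of \eqref{e.lin} in $B_{3/4}^+$, with $|w|\le1$.

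\emph{Step 3: convergence near the edge.} We claim that $w_j\to w$ uniformly in $B_{1/2}^+$. Since $w$ vanishes on the edge, it is enough to show that $w_j(x_j)\to0$ whenever $x_j\in B_{1/2}^+$ and the distance $r_j$ from $x_j$ to the edge of $U_j$ tends to zero. Let $y_j$ be the nearest point of that edge. Use \eqref{e.resc} with $y=y_j$ and $\rho=\rho_j=\max\{r_j,d_j\}$. The rescaled domains exhaust the half-space, and
\[
\tilde w_j:=w_j(y_j+\rho_j\cdot)=(\tilde u_j-U_{\nu_j})/\tilde\ep_j .
\]

Suppose $\tilde\ep_j\to0$. Then $d_j/\rho_j\to0$, and Step 2 applies to $\tilde u_j$. So $\tilde w_j$ converges away from the edge to a bounded global solution of \eqref{e.lin}, which is zero. The rescaled points $x_j$ are at distance one from the edge, so $w_j(x_j)\to0$.

Suppose instead $\tilde\ep_j\ge c>0$. Then $\tilde u_j$ converges locally uniformly to a global solution $\tilde u$ of the model problem, with $|\tilde u-U_\nu|\le1$. The only functions in Theorem \ref{t.class} at bounded distance from $U_\nu$ are $U_\nu$ plus a constant. Since $\tilde u=0$ on $\{x_1=0,\ s>K\}$, we get $\tilde u=U_\nu$. Again $w_j(x_j)\to0$.

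\emph{Step 4: the new profile.} Expand $w$ as in \eqref{e.exp}, and regard $k''$ as a vector parallel to the edge. Set
\[
\hat k_j=1+\ep_jk_1,\qquad t_j'=t_j-\frac{\ep_jk_0}{1+\gamma},
\]
and let $\nu_j'$ be the unit vector in the direction of $\nu_j+\ep_jk''/(1+\gamma)$. The function $kU_{\nu,t}(x)$ is jointly $C^1$ in $(k,\nu,t,\tau,x)$. The derivative of $\gamma_\nu$ in the direction $k''$ vanishes, because $\tau\cdot k''=0$. Hence, uniformly in $B_1^+$,
\[
(\hat k_jU_{\nu_j',t_j'}-U_j)/\ep_j\to(k_0+k''\cdot x'')\im\zeta^\gamma+k_1\im\zeta^{1+\gamma}.
\]
Thus $\osc_{B_\theta^+}(u_j-\hat k_jU_{\nu_j',t_j'})\le(C\theta^2+o(1))\ep_j$. For a small universal $\theta$ this is a contradiction.
\end{proof}

\subsection{Optimal growth}
\begin{proposition}\label{p.growth}
Assume \eqref{e.H}. Let $u$ solve \eqref{e.P} with $\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|g\|_{C^{1/2+\alpha}}\le1$, and let $x_0\in Z_u\cap\overline{B_{3/4}'}$. Then
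\[
|u(x)-u(x_0)-g(x_0)x_1|\le C|x-x_0|^{1+\gamma(x_0)} .
\]
\end{proposition}

\begin{proof}
We may assume that $x_0=0$, $a(0)=I$, $b(0)=(1,\tau)$ and $u(0)=g(0)=0$. Then $\gd u(0)=0$. Write $\gamma=\gamma(0)$ and $S(r)=\sup_{B_r^+}|u|\le1$. For $0<r\le1$ and $N>0$,
\begin{equation}\label{e.err}
u(r\,\cdot)/N\in\mathcal S\big(\tau,\,Cr^\alpha+Cr^{3/2+\alpha}/N\big).
\end{equation}
We will choose small universal constants $\ep_*$ and then $r_*$. Put $K=r_*^{-2}$. If $S(r)\le Kr^{1+\gamma}$ for all $r$, we are done. Otherwise let $r_0$ be the largest radius with $S(r_0)=Kr_0^{1+\gamma}$. Then $r_0\le r_*$, and $u_0=u(r_0\cdot)/S(r_0)$ satisfies
\[
\sup_{B_1^+}|u_0|=1,\qquad \sup_{B_R^+}|u_0|\le R^{1+\gamma}\quad\text{for }1\le R\le1/r_0 .
\]
Consider any sequence of such functions with $r_0\to0$. By \eqref{e.err} and Proposition \ref{p.c1a}, it converges in $C^1_{\rm loc}$ to a global solution of a model problem. The limit and its gradient vanish at $0$. By Theorem \ref{t.class} it is $\pm U_\nu$ with $\gamma_\nu=\gamma$. So if $r_*$ is small, then after a change of sign there is $\nu_0$ with
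\[
\osc_{B_1^+}(u_0-U_{\nu_0})\le\ep_*,\qquad\gamma_{\nu_0}\le\gamma+\ep_* .
\]

Let $\kappa=\min\{\alpha/2,1/16\}$, $r_j=\theta^jr_0$, $\delta_j=\theta^{j\kappa}\ep_*$, $N_0=S(r_0)$ and $t_0=0$. We construct $N_j$, $\nu_j$ and $|t_j|\le1$ such that
\begin{equation}\label{e.ind}
\osc_{B_1^+}\big(u(r_j\cdot)/N_j-U_{\nu_j,t_j}\big)\le\delta_j .
\end{equation}
At stage $j$, Lemma \ref{l.profile} with $\ep=\delta_j$ gives $k_j,\nu',t'$. We set
\[
\nu_{j+1}=\nu',\qquad t_{j+1}=t'/\theta,\qquad N_{j+1}=k_j\theta^{1+\gamma_{\nu'}}N_j .
\]
Since $\sum\delta_j\le C\ep_*$, a small $\ep_*$ ensures that all partial products of the $k_j$ lie in $[\frac12,2]$ and that $\gamma\le\gamma_{\nu_j}\le\gamma+\min\{\ep_0,\kappa\}$. Therefore
\[
\tfrac12r_j^{3/2+\kappa}\le N_j\le2Kr_j^{1+\gamma}.
\]
By \eqref{e.err} the error at stage $j$ is at most $Cr_j^\kappa$. This is at most $\ep_0\delta_j$ if $r_*$ is small, so the lemma does apply. The oscillation at stage $j+1$ is at most $2\theta^{3/16}\delta_j\le\delta_{j+1}$, which closes the induction. Finally, \eqref{e.ind} gives $S(r_j)\le CN_j\le CKr_j^{1+\gamma}$.
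\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Normalize as in Proposition \ref{p.growth}. For $x\in B_{1/2}^+$ let $\rho=\rho(x)=\min\{\dist(x,Z_u),\frac18\}$. The set $B_\rho(x)\cap\{x_1=0\}$ is connected, so by \eqref{e.sets} it lies in $\mathcal C_u$ or in $\mathcal N_u$.

If $\rho<\frac18$, let $x_0\in Z_u$ be a nearest point, and put $v=u-u(x_0)-g(x_0)x_1$. Then $|v|\le C\rho^{1+\gamma}$ in $B_\rho(x)\cap B_1^+$. On the flat part of this set, $v$ is constant or satisfies $b\cdot\gd v=g-g(x_0)$. Proposition \ref{p.classical} and interior estimates give, after rescaling,
\[
[\gd u]_{C^\gamma(B_{\rho/2}(x)\cap B_1^+)}\le C,\qquad |\gd u(x)-g(x_0)e_1|\le C\rho^\gamma .
\]
The first bound also holds when $\rho=\frac18$.

Let $|x-y|<\frac1{16}$. If $|x-y|<\frac12\max\{\rho(x),\rho(y)\}$, the first bound gives $|\gd u(x)-\gd u(y)|\le C|x-y|^\gamma$. Otherwise $\rho(x),\rho(y)\le2|x-y|$, and the same inequality follows from the second bound and the H\"older continuity of $g$.
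\end{proof}

\section{Free boundary regularity for the singular Bernoulli problem}\label{s.bern}

Dividing $u$ by a constant, we assume $Q(e_1)=1$. Then $b:=\gd G(e_1)=(1,\tau)$ with $\tau=-\gd_{S^{d-1}}Q(e_1)$. The barrier $\beta$ is the one for $(I,b)$. We may assume $e_1\in\Sigma$, since enlarging $\Sigma$ weakens Definition \ref{d.B}. Our test functions will have gradients that point close to $e_1$, so no other pinned direction plays a role.

We call $u$ \emph{$(\ep,p)$-flat in $B_r(y)$} if
\[
(p\cdot(x-y)-\ep r)_+\le u\le(p\cdot(x-y)+\ep r)_+\quad\text{in }B_r(y).
\]
For a flat solution, let $T^+(z)$ and $T^-(z)$ be the largest and the smallest $x_1$ with $(x_1,z)\in\pt\Omega$. We often use the following remark.

\begin{itemize}
\item[(V)] Let $R$ be a cylinder with axis parallel to $e_1$ and with top in $\Omega$. If $\phi$ increases in $x_1$ and $\phi\le u$ in $\bO\cap R$, then $\phi\le u$ in $R$.
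\end{itemize}
Indeed, above each zero of $u$ there is a free boundary point, and $\phi\le0$ there.

\subsection{Facets}
Let $\delta,\rho\in(0,1]$, $\phi_z=\delta\beta((\cdot-z)/\rho)$ and $D_z=z+\rho D$. In the next lemma $u$ is flat enough that its free boundary lies in $\{|x_1|<\rho h\}$.

\begin{lemma}\label{l.facet}
Let $G(p)=1$, let $|p-e_1|$ and $\ep/\rho$ be universally small, and put $w=(u-p\cdot x)/\ep$. Suppose that for every $z\in B_{\rho/4}'$ the minimum of $w-\phi_z$ over $\bO\cap D_z$ is attained in the interior of $D_z$. Then $|p'|\le2\ep/\rho$. If $p=e_1$, the minimum is at $(T^+(z),z)$, and $T^+$ is constant on $B_{\rho/4}'$.

The same holds for the maximum of $w+\phi_z$, with $T^-$ in place of $T^+$.
\end{lemma}

\begin{proof}
Since $\Delta\phi_z>0$, the minimum point $x$ lies on $\pt\Omega$. By (V), $p\cdot x+\ep\phi_z$ plus a constant touches $u$ from below there. As $b\cdot\gd\beta\ge1$, we have $G(p+\ep\gd\phi_z)>1$. So this gradient is parallel to $e_1$, that is, $p'=2\ep\delta\rho^{-2}(x'-z)$. This gives $|p'|\le2\ep/\rho$, and $x'=z$ if $p=e_1$.

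Let $p=e_1$. On $\pt\Omega$ we have $w-\phi_z=-J(x_1)+\delta\rho^{-2}|x'-z|^2$, where $J$ is strictly increasing and independent of $z$. Hence $x_1=T^+(z)$, and
\[
J(T^+(y))\le J(T^+(z))+\delta\rho^{-2}|y-z|^2\qquad\text{for }y,z\in B_{\rho/4}'.
\]
So $T^+$ is constant. For the maximum, use $p\cdot x-\ep\phi_z$ as a test function from above.
\end{proof}

\begin{lemma}\label{l.top}
Let $u$ be $(\ep,e_1)$-flat in $B_1$, with $T^+\equiv t$ on $B_\rho'$ and $\rho\le\frac12$. If $\ep$ is small depending on $\rho$, then $T^-\equiv t$ on $B_{\rho/2}'$.
\end{lemma}

\begin{proof}
For $z\in B_{\rho/2}'$ let $R=[-\ep,t]\times\overline{B_{\rho/2}'(z)}$ and
\[
\psi=\tfrac\lambda4\big(x_1-t-d(x_1-t)^2+|x'-z|^2\big).
\]
In $R$ we have $\Delta\psi<0$, $0<|\gd\psi|<\lambda$ and $u\le2\ep$. Also $\psi\ge u$ on the top and the side of $R$, and $\bO\subset\{x_1\ge-\ep\}$. A positive maximum of $u-\psi$ over $\bO\cap R$ would therefore lie on $\pt\Omega$, and would contradict Definition \ref{d.B}(ii). So $\psi\ge0$ on $\bO\cap R$. Since $\psi(x_1,z)<0$ for $x_1<t$, we get $T^-(z)=t$.
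\end{proof}

\subsection{A Harnack inequality}
For $Q\equiv1$ and a free boundary that is a graph, a version of the next lemma appears in \cite{FH1}.

\begin{lemma}\label{l.harnack}
There are universal $\bar\ep,\mu,c>0$ with the following property. Let $G(p)=1$ and $\ep,|p-e_1|\le\bar\ep$. Assume that $p=e_1$ or $|p'|>2\ep$. If $(p\cdot x)_+\le u\le(p\cdot x+\ep)_+$ in $B_3$, then $w=(u-p\cdot x)/\ep$ satisfies $\osc_{\bO\cap B_\mu}w\le1-c$.
\end{lemma}

\begin{proof}
We have $0\le w\le1$ in $\bO\cap B_3$, and $w$ is harmonic in $\Omega$. We use Lemma \ref{l.facet} with $\rho=1$. Let $\delta_0$ be a small universal constant, chosen below.

\emph{Case 1: $w(he_1)\ge\delta_0$.} By Harnack's inequality $w\ge\delta$ on $\{h\}\times B_2'$, with $\delta$ universal. Hence $w\ge\delta\beta_z$ on $\bO\cap\pt D_z$ for all $z\in B_{1/4}'$. If for one $z$ this inequality holds in all of $\bO\cap D_z$, then $w\ge\delta/4$ in $\bO\cap B_\mu$.

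Otherwise Lemmas \ref{l.facet} and \ref{l.top} show that $p=e_1$ and that $\Omega=\{x_1>t\}$ over $B_{1/8}'$. Then $w$ is constant on this flat boundary, so $|\gd w|\le C$ in $\Omega\cap B_{1/16}$. The claim follows for small $\mu$.

\emph{Case 2: $w(he_1)<\delta_0$.} Then $w\le\frac12$ on $\{h\}\times B_2'$, so $w+\frac12\beta_z\le1$ on $\bO\cap\pt D_z$. If for one $z$ this holds in all of $\bO\cap D_z$, then $w\le\frac78$ in $\bO\cap B_\mu$.

Otherwise Lemma \ref{l.facet} gives $p=e_1$ and $T^-\equiv t$ on $B_{1/4}'$, with $-t/\ep=w(t,z)>\frac12$. We show that this is impossible. Let $U$ be the harmonic function in $(t,0)\times B_{1/4}'$ with the boundary values of $u$. Since $u$ is subharmonic, $u\le U\le\ep$. Thus $U$ touches $u$ from above at every point of $\{t\}\times B_{1/4}'$. By Hopf's lemma and Definition \ref{d.B}(ii), $\pt_1U\ge\lambda$ there.

Fix $0\le\chi\in C_c^\infty(B_{1/8}')$ with integral one, and let $m(x_1)=\int U\chi\,dx'$. Then $m(t)=0$, $m'(t)\ge\lambda$ and $|m''|\le C\ep$. So $m(0)\ge\lambda\ep/4$, that is, $\int w(0,x')\chi\,dx'\ge\lambda/4$. The function $w$ is nonnegative and harmonic in $B_3^+$, so the Poisson formula gives $w(he_1)\ge c\lambda$. This is a contradiction if $\delta_0<c\lambda$.
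\end{proof}

We iterate this lemma as in \cite[Corollary 3.2]{DS}. At each step (V) converts the oscillation bound back into two-sided flatness. If $u$ is $(\ep,e_1)$-flat in $B_1$ and $w=(u-x_1)/\ep$, the result is
\begin{equation}\label{e.holder}
|w(x)-w(y)|\le C(|x-y|+\ep)^{\alpha_2}\qquad\text{for }x,y\in\bO\cap B_{1/2},
\end{equation}
with a universal $\alpha_2>0$. For $p\ne e_1$ the lemma can be iterated any fixed number of times, provided $|p'|/\ep$ is large enough.

We can now exclude zeros of $u$ above a flat bottom sheet.

\begin{lemma}\label{l.bottom}
Let $u$ be $(\ep,e_1)$-flat in $B_1$, with $T^-\equiv t$ on $B_\rho'$ and $\rho\le\frac12$. If $\ep$ is small depending on $\rho$, then $T^+\equiv t$ on $B_{\rho/4}'$.
\end{lemma}

\begin{proof}
Translate so that $t=0$. In $\{x_1\ge0\}$ the function $w=(u-x_1)/\ep$ is subharmonic, with $|w|\le2$, and $w=0$ on $B_\rho'$. For $z\in B_{\rho/2}'$ put
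\[
R_z=[0,\tfrac1{2d}]\times\overline{B_{\rho/2}'(z)},\qquad \psi_z=N(x_1-dx_1^2+|x'-z|^2).
\]
Choose $N=N(d,\rho)$ so that $\psi_z>2$ on the top of $R_z$ and wherever $|x'-z|\ge\rho/8$. Since $\Delta\psi_z<0$, we have $w\le\psi_z$ in $R_z$. Hence $u\le(1+N\ep)(x_1)_+$ for $|x'|<\rho/2$ and $x_1\le\frac1{2d}$.

Suppose $T^+(z)>0$ for some $z\in B_{\rho/4}'$. Then $w+\psi_z$ is negative at $(T^+(z),z)$. Its minimum over $R_z$ is attained at an interior point $y$, with $|y'-z|<\rho/8$. This point is not in $\Omega$, where $\Delta(w+\psi_z)<0$. It is not in the interior of $\{u=0\}$, where $\pt_1(w+\psi_z)<0$. So $y\in\pt\Omega$, $H:=y_1\in(0,2\ep]$, and
\[
u\ge x_1-H-CN\ep|x-y|\quad\text{in }R_z .
\]
Let $r=H/\sqrt\ep$. For small $\ep$ the two bounds give $(x_1-2H)_+\le u\le(x_1+H)_+$ in $B_r(y)$. Thus $u$ is $(2\sqrt\ep,e_1)$-flat in $B_r(y)$. The values of $u-x_1$ at the free boundary points $y$ and $(0,y')$ differ by $H$. So \eqref{e.holder}, rescaled to $B_r(y)$, gives $H\le CH\ep^{\alpha_2/2}$. This is a contradiction.
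\end{proof}

\subsection{Flat free boundaries}
Let $\alpha=\alpha_0/2$, with $\alpha_0$ from Proposition \ref{p.model}.

\begin{lemma}[Improvement of flatness]\label{l.biof}
There are universal $\theta,\rho_0,\ep_1,C$ with the following property. Let $0\in\pt\Omega$, and let $u$ be $(\ep,p)$-flat in $B_1$, with $G(p)=1$ and $\ep,|p-e_1|\le\ep_1$. Then either
\begin{enumerate}
\item[(a)] $u$ is $(\theta^\alpha\ep,\tilde p)$-flat in $B_\theta$, with $G(\tilde p)=1$ and $|\tilde p-p|\le C\ep$, or
\item[(b)] $\Omega\cap B_{\rho_0}=B_{\rho_0}^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take counterexamples $u_k,p_k,\ep_k$ for $\ep_1=\rho_0=1/k$. Let $w_k=(u_k-p_k\cdot x)/\ep_k$ and $q=-\lim p_k'/\ep_k\in\R^{d-1}\cup\{\infty\}$. If $q$ is finite, then $|p_k-e_1|=O(\ep_k)$ because $G(p_k)=1$, and \eqref{e.holder} applies. If $q=\infty$, we iterate Lemma \ref{l.harnack} with $p=p_k$. In both cases the graphs of $w_k$ over $\overline{\Omega_k}\cap B_{1/2}$ converge in the Hausdorff distance to the graph of a continuous function $w$ on $\overline{B_{1/2}^+}$. This function is harmonic, with $|w|\le1$ and $w(0)=0$.

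Let $\phi$ touch $w$ strictly from below at $x\in B_{1/2}'$, with $\gd'\phi(x)\ne q$. As usual we may assume $\Delta\phi>0$. By (V), $p_k\cdot x+\ep_k\phi$ plus a constant touches $u_k$ from below at free boundary points $x_k\to x$. Its tangential gradient there is nonzero. Hence $G(p_k+\ep_k\gd\phi(x_k))\le G(p_k)$, and in the limit $b\cdot\gd\phi(x)\le0$. Test functions from above are treated in the same way. So $w$ solves the model problem with tilt $q$.

By Proposition \ref{p.model}, $|w-\gd w(0)\cdot x|\le\frac12\theta^{1+\alpha}$ in $B_{2\theta}^+$ for a universal $\theta$. Suppose $b\cdot\gd w(0)=0$. Then $G(p_k+\ep_k\gd w(0))=1+o(\ep_k)$. Normalizing this vector to get $\tilde p$ gives (a) for large $k$.

Suppose $b\cdot\gd w(0)\ne0$. Then $q$ is finite. Replace $p_k$ by $e_1$ in the definition of $w_k$. This makes $q=0$ and does not change $b\cdot\gd w$. For some small $m,\rho>0$ we then have $w=0$ on $B_{4\rho}'$, and $\pm w\ge mx_1$ in $B_{4\rho}^+$ for one choice of sign. Apply \eqref{e.strict} to $\pm w$. It shows that for large $k$ the function $w_k$ satisfies the corresponding hypothesis of Lemma \ref{l.facet}. So $T_k^+$ or $T_k^-$ is constant on $B_{\rho/4}'$. By Lemma \ref{l.top} or Lemma \ref{l.bottom}, both equal the same constant on $B_{\rho/16}'$. That constant is zero, since $0\in\pt\Omega_k$. This is (b).
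\end{proof}

\begin{proof}[Proof of Theorem \ref{t.flat}]
\emph{Step 1: $C^{1,\alpha}$ regularity.} Iterate Lemma \ref{l.biof} at each $y\in\pt\Omega\cap B_{7/8}$. Suppose that (b) occurs for a rescaled solution that is $(\ep',p)$-flat. Then $|p'|\le\ep'/\rho_0$, and odd reflection of $u-p_1x_1$ controls all smaller scales. In either case we find $p(y)$ with $|p(y)-e_1|\le C\ep$ such that $u$ is $(C\ep r^\alpha,p(y))$-flat in $B_r(y)$ for all $r\le\frac18$. Moreover $G(p(y))=1$ or $p'(y)=0$.

As in \cite{DS}, it follows that $\pt\Omega$ is a $C^{1,\alpha}$ graph in $B_{4/5}$. With interior estimates we also get $\|\gd u-e_1\|_{C^\alpha(\Omega\cap B_{4/5})}\le C\ep$.

\emph{Step 2: the optimal exponent.} We use the hodograph transform \cite{KN}. Define $v$ on $\overline{B_{3/4}^+}$ by $u(x_1+v(x),x')=x_1$. Then $\|v\|_{C^{1,\alpha}}\le C\ep$, and $\gd u=(1,-\gd'v)/(1+\pt_1v)$ at corresponding points. The equation becomes
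\[
\frac{1+|\gd'v|^2}{(1+\pt_1v)^2}\,\pt_{11}v-\frac{2\gd'v\cdot\gd'\pt_1v}{1+\pt_1v}+\Delta'v=0 .
\]
At boundary points where $\gd'v\ne0$ we have $1+\pt_1v=G(1,-\gd'v)$. This is $\tilde b\cdot\gd v=0$ with
\[
\tilde b(x)=\Big(1,\int_0^1\gd'G\big(1,-s\gd'v(x)\big)\,ds\Big).
\]
Thus $v$ solves \eqref{e.P} with $f=g=0$ and with coefficients that satisfy \eqref{e.H}. On $Z_v=\{\gd v=0\}$ the coefficients are $I$ and $b$. So Proposition \ref{p.growth} gives $|v-v(x_0)|\le C\ep|x-x_0|^{1+\gamma}$ for $x_0\in Z_v\cap B'_{2/3}$.

The proof of Theorem \ref{t.main} now gives $\|v\|_{C^{1,\gamma}(B_{3/5}^+)}\le C\ep$, once we replace Proposition \ref{p.classical}(b) by an estimate for the nonlinear boundary condition. Let $\tilde v=(v(y+\rho\,\cdot)-v(y))/\rho$ satisfy that condition on all of $B_1'$, and let $N=\|\tilde v\|_{L^\infty(B_1^+)}\le1$. Proposition \ref{p.classical}(b) gives $\|\tilde v\|_{C^{1,\sigma}}\le CN$ in a smaller half-ball, for $\sigma=\alpha$. Suppose such a bound holds for some $\sigma$, and subtract the tangent plane of $\tilde v$ at a boundary point $z$. Since $G\in C^2$, the remainder satisfies a constant oblique condition with datum $O(N|x-z|^{2\sigma})$. Parts (c) and (a) of Proposition \ref{p.classical} improve $\sigma$ to $\min\{2\sigma,\frac12\}$. After finitely many steps $\|\tilde v\|_{C^{1,1/2}(B_{1/2}^+)}\le CN$, which is the required estimate. The theorem follows with $\varphi=v(0,\cdot)$.

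\emph{Step 3: optimality.} Take $\tau$ parallel to $e_2$, and identify $(p_1,p_2,0,\dots,0)$ with $p_1+ip_2$. The $C^2$ curve $\{G=1\}$ passes through $1$, and one of its halves makes the angle $\pi\gamma$ with the ray $[1,\infty)$. Take a small Jordan domain with a corner of this opening at $1$, bounded near $1$ by these two arcs. Let $F$ map the upper half-plane conformally onto it, with $F(0)=1$. Then $|F(\xi)-1|$ is comparable to $|\xi|^\gamma$ near $0$ \cite[Theorem 3.9]{Po}.

The map $\xi\mapsto x_2+ix_1=\int_0^\xi d\xi/F$ is a $C^1$ diffeomorphism near $0$. Put $u=\im\xi$ on its image and $u=0$ elsewhere. Then $\pt_1u+i\pt_2u=F$ in $\bO$, so $u$ solves \eqref{e.B} near $0$, and it is flat at small scales. Along the curved part of its free boundary, the normal differs from $e_1$ by a quantity comparable to $|x|^\gamma$.
\end{proof}

\subsection{Lipschitz free boundaries}
\begin{proof}[Proof of Theorem \ref{t.lip}]
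Let $0\in\pt\Omega$. The usual barrier arguments \cite{Ca,DS}, which use only $1\le|\gd u|\le\Lambda$, show that $u$ is comparable to $\dist(\cdot,\pt\Omega)$ in $\Omega$. So blow-up sequences centered at free boundary points near $0$ converge, together with their free boundaries. Each limit is a solution whose positivity set is a Lipschitz epigraph, and in particular is connected.

\emph{Claim.} Suppose such a sequence $u_k$ converges to $\sigma(x\cdot n)_+$ with $\sigma>1$. Then $\Omega_k=\{x\cdot n>0\}$ in $B_4$ for large $k$.

Indeed $n\in\Sigma$, because the limit is a solution. Rotate so that $n=e_1$. Fix $\sigma'\in(1,\sigma)$ and put $\phi_z=\sigma'(x_1+dx_1^2-|x'-z|^2)$. In a small fixed cylinder around $z$ we have $\Delta\phi_z>0$ and $\pt_1\phi_z>1$. On the part of it with $x_1\ge0$, the function $\sigma x_1-\phi_z$ has a strict minimum at $z$. The proof of Lemma \ref{l.facet} therefore shows that $T_k^+$ is locally constant on $B_5'$. Lemma \ref{l.top}, applied to $u_k/\sigma$, completes the proof of the claim.

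Let $\sigma=\limsup_{\Omega\ni x\to0}|\gd u(x)|$, and suppose $\sigma>1$. Take $x_k\to0$ with $|\gd u(x_k)|\to\sigma$. Let $y_k$ be a nearest free boundary point, and let $r_k=|x_k-y_k|$. For the limit of $u(y_k+r_k\cdot)/r_k$, the length of the gradient attains its maximum $\sigma$ inside the positivity set. So this limit is $\sigma(x\cdot n)_+$.

Let $R_k$ be the largest radius such that $\Omega=\{(x-y_k)\cdot n>0\}$ in $B_{R_k}(y_k)$. By the claim, $R_k\ge4r_k$. If $R_k>|y_k|$ for some $k$, the free boundary is a hyperplane near $0$ and we are done. Otherwise $R_k\to0$. The odd reflections of $u(y_k+R_k\cdot)/R_k$ are harmonic in $B_1$. For their limit, the length of the gradient attains its maximum $\sigma$ in $\overline{B_{1/4}}$. So these rescalings of $u$ also converge to $\sigma(x\cdot n)_+$. The claim then contradicts the maximality of $R_k$.

It remains to treat $\sigma\le1$. Every blow-up at $0$ is then $1$-Lipschitz, so it satisfies Definition \ref{d.B}(i) in all directions. It thus solves the classical one-phase problem and has a Lipschitz free boundary. By Caffarelli's theorem \cite{Ca}, such a free boundary is $C^{1,\alpha'}$ for some $\alpha'>0$. Hence a further blow-up, which is also a blow-up of $u$, has the form $(x\cdot n)_+$. So $u$ is flat at some small scale. After a rotation, Theorem \ref{t.flat} applies with $\gamma=\frac12$.
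\end{proof}

\end{document}
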